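\documentclass[10pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}\def\E{\mathbb E}\def\S{\mathbb S}\def\F{\mathbb F}
\def\sR{\mathscr R}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cO{\mathcal O}\def\cU{\mathcal U}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\h{\widehat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\bf Existence of Closed-Loop Nash Equilibria for Linear Quadratic Differential Games in Infinite Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

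\noindent{\bf Abstract:}
We study nonzero-sum linear quadratic (LQ) differential games in an infinite horizon, with constant coefficients and additive noise. Each player pays a positive definite quadratic cost on the state and on its own control. Closed-loop Nash equilibria correspond to positive solutions of coupled algebraic Riccati equations (AREs), whose solvability is a classical open question. For two players, in every dimension and for every input matrix of full rank, we prove that an equilibrium exists for all data outside a closed set of codimension at least two. Generically the number of equilibria is odd. No smallness, stability or symmetry is assumed. If both controls are scalar, or if the system is fully actuated, then every controllable game has an equilibrium.

\medskip
\noindent{\bf Key words:} linear quadratic differential game, closed-loop Nash equilibrium, infinite horizon, coupled algebraic Riccati equations, topological degree

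\medskip
\noindent{\bf AMS subject classifications.} 49N70, 49N10, 91A23, 93E20, 15A24

\section{Introduction}

Throughout, $W$ is a one-dimensional Brownian motion and $\F$ is its augmented natural filtration. We write $L^2_\F(\R^k)$ for the $\F$-progressively measurable $\R^k$-valued processes $\varphi$ with $\E\int_0^\infty|\varphi|^2dt<\infty$. Suppose that $N$ players act on the system
\begin{equation}\label{state}
dX(t)=\Big[AX(t)+\sum_{i=1}^NB_iu_i(t)\Big]dt+\sigma(t)dW(t),\quad t\ge0,\qquad X(0)=x\in\R^n,
\end{equation}
and that Player $i$ wishes to minimize
\begin{equation}\label{cost}
J_i=\E\int_0^\infty\big[\langle Q_iX(t),X(t)\rangle+\langle R_iu_i(t),u_i(t)\rangle\big]dt .
\end{equation}
Here $A\in\R^{n\times n}$, $B_i\in\R^{n\times m_i}$, the matrices $Q_i,R_i$ are positive definite, and $\sigma\in L^2_\F(\R^n)$. The choice $\sigma=0$ is the classical deterministic game. We may replace $u_i$ by $R_i^{1/2}u_i$ and discard control directions that do not act on the state. So we always assume that $R_i=I$ and $\rank B_i=m_i\ge1$. Put $B=(B_1,\dots,B_N)$ and $m=\sum_im_i$.

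\medskip
{\bf Problem (DG).} Find $\Theta_i\in\R^{m_i\times n}$, $1\le i\le N$, with $A+\sum_iB_i\Theta_i$ Hurwitz, such that the following holds for every $i$ and $x$. When the other players use $u_j=\Theta_jX$, the feedback $u_i=\Theta_iX$ minimizes $J_i$ among all $u_i\in L^2_\F(\R^{m_i})$ for which $X\in L^2_\F(\R^n)$.

\medskip
A solution is called a {\it closed-loop Nash equilibrium}. It is also known as a stationary linear feedback Nash equilibrium.

For one player the theory is complete. Sun--Yong \cite{SY} showed, even with state- and control-dependent noise, that admissible controls exist for all initial states exactly when the system is stabilizable, and exactly when an ARE has a positive solution. They also identified open-loop and closed-loop solvability with the existence of a static stabilizing solution of a generalized ARE.

For several players, coupled Riccati equations go back to Starr--Ho \cite{SH}; see \cite{BO,Eng} for the deterministic theory. For stochastic games, closed-loop Nash equilibria were characterized by such equations in Sun--Yong \cite{SY2} (finite horizon) and Li--Shi--Yong \cite{LSY} (infinite horizon). These characterizations do not say whether the equations can be solved. Papavassilopoulos--Medani\'c--Cruz \cite{PMC} obtained solutions of the coupled AREs from Brouwer's theorem, under restrictions on the size of the data. The case of a scalar state is well understood; see Weeren--Schumacher--Engwerda \cite{WSE} and \cite{Eng}. For $n\ge2$ we know of no existence theorem free of smallness assumptions or special structure. Three questions remain:
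\begin{enumerate}[\rm(a)]
\item {\it Existence.} Does a game with controllable dynamics and positive definite costs have an equilibrium?
\item {\it A priori bounds.} Player $i$ does not pay for the controls of the others, so comparison with the cooperative problem gives only a lower bound on the total cost. Can equilibrium gains be arbitrarily large while the data stay bounded?
\item {\it Multiplicity.} Uniqueness fails already for $n=1$. What can be said about the number of equilibria?
\end{enumerate}

We answer these questions for two players outside a thin set of data. An equilibrium exists, and all equilibria are locally bounded, off a closed set of codimension at least two. For almost all data their number is odd. For several natural classes of controllable games, some with any number of players, there are no exceptional data at all. We do not decide whether a controllable game in the exceptional set can lack an equilibrium, and the general case $N\ge3$ remains open.

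The use of degree parity is familiar from the oddness theorem for finite games \cite{Har}. The set over which a polynomial map fails to be proper was studied by Jelonek \cite{Jel}. Splitting a high-gain loop into slow and fast parts is standard \cite{YKU,Wil}. The main work here is to describe how equilibria can escape to infinity, and to show that this imposes at least two conditions on the data.

Section 2 collects tools. Section 3 treats the coupled AREs and proves a trace estimate. Section 4 states the main results. Section 5 analyzes unbounded sequences of equilibria, and Section 6 proves the main theorem. Section 7 settles the case of two scalar controls.

\section{Preliminaries}

{\bf 2.1. Notation.}
$\S^n_+$ is the set of positive definite $n\times n$ matrices, and $\sR(M)$ is the range of $M$. For $H\in\S^n_+$ we put $\langle x,y\rangle_H=\langle Hx,y\rangle$, with norm $|\cdot|_H$ and operator norm $\|\cdot\|_H$. A sequence of matrices is {\it $H$-bounded} if its columns are bounded in $|\cdot|_H$. We usually suppress the index of a sequence. The letter $C$ denotes constants independent of that index, and $H\asymp H'$ means $C^{-1}H\le H'\le CH$.

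\medskip
{\bf 2.2. Dimension and degree.}
We use the following facts from \cite{BCR}. Images of semialgebraic sets under semialgebraic maps are semialgebraic. If all fibers of such a map $f:X\to f(X)$ have dimension at most $k$, then $\dim X\le\dim f(X)+k$. If they all have dimension at least $k$, then $\dim f(X)\le\dim X-k$. A connected open set stays connected when a relatively closed semialgebraic subset of codimension at least two is removed. The $a\times b$ matrices of rank $j$ form a set of dimension $j(a+b-j)$.

Let $\Phi$ be a smooth proper map between open subsets of one Euclidean space, with connected target. Then every regular value has finitely many preimages, and the parity of their number is constant. If it is odd, $\Phi$ is onto (see \cite{Hir}).

\medskip
{\bf 2.3. Two useful lemmas.}

\begin{lemma}\label{split}
Let $Z>0$ and $\Lambda^\top Z+Z\Lambda+\Gamma^\top\Gamma=0$. Let $\cO$ be the largest $\Lambda$-invariant subspace of $\ker\Gamma$. Then $\Lambda|_\cO$ is skew for $Z$, and the $Z$-orthogonal complement of $\cO$ is the stable subspace of $\Lambda$. In particular, $Z$ is determined by $\Lambda$, $\Gamma$ and its restriction to $\cO$.
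\end{lemma}

\begin{proof}
For $o\in\cO$ and any $w$ we have $\langle\Lambda w,o\rangle_Z=-\langle w,\Lambda o\rangle_Z$. So $\Lambda|_\cO$ is skew and the complement is invariant. On the complement $(\Gamma,\Lambda)$ is observable. Hence $\Lambda$ is Hurwitz there, and $Z$ is the unique solution of the Lyapunov equation there.
\end{proof}

Next, consider a sequence of Hurwitz matrices $F$ with $-2\tr F\le\kappa$. Their eigenvalues have real parts in $[-\kappa/2,0)$. Along a subsequence, each eigenvalue either converges or tends to infinity. Let
$$\R^n=V_s\oplus V_f$$
be the corresponding decomposition into real spectral subspaces, called {\it slow} and {\it fast}. The number $n_f=\dim V_f$ is even, because large eigenvalues are not real. Let $\omega$ be the spectral radius of $F$.

\begin{lemma}\label{diss}
Let $H\in\S^n_+$ be any sequence with $F^\top H+HF\le0$. Then:
\begin{enumerate}[\rm(i)]
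\item $-(F^\top H+HF)\le\kappa H$, and $\|(s-F)^{-1}\|_H\le2/|s|$ for real $s$ with $|s|\ge\kappa$.
\item $\|F\|_H\le\omega+C$, $\ \|F|_{V_s}\|_H\le C$, and $\|F^{-1}|_{V_f}\|_H\to0$.
\item $|\langle x,y\rangle_H|\le o(1)|x|_H|y|_H$, uniformly in $x\in V_s$ and $y\in V_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $M=-(F^\top H+HF)$ is positive semidefinite, and $\tr(H^{-1}M)=-2\tr F\le\kappa$. Thus $M\le\kappa H$. It follows that $|\langle(s-F)x,x\rangle_H|\ge(|s|-\kappa/2)|x|_H^2$, which proves (i).

On any invariant subspace, triangularize $F$ in a complex $H$-orthonormal basis. The entries above the diagonal are entries of $F+F^*$, so they are bounded by $\kappa$. This proves (ii).

For (iii), put $y'=F^{-1}y$. Then $\langle x,y\rangle_H=-\langle Fx,y'\rangle_H-\langle Mx,y'\rangle=O(|x|_H|y'|_H)$, and $|y'|_H=o(|y|_H)$.
\end{proof}

\section{Closed-Loop Nash Equilibria and Coupled AREs}

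Consider the following system for symmetric matrices $P_1,\dots,P_N$:
\begin{equation}\label{ARE}
F^\top P_i+P_iF+Q_i+K_i^\top K_i=0,\qquad K_i=B_i^\top P_i,\qquad F=A-BK,
\end{equation}
where $K\in\R^{m\times n}$ has block rows $K_i$. A solution is {\it positive} if every $P_i>0$. The next result is well known (cf.\ \cite{Eng,LSY}).

\begin{proposition}\label{verif}
The formula $\Theta_i=-B_i^\top P_i$ is a bijection from the positive solutions of \eqref{ARE} onto the closed-loop Nash equilibria.
\end{proposition}

\begin{proof}
Player $i$ faces an LQ problem with drift matrix $A_i=A+\sum_{j\ne i}B_j\Theta_j$. Apply \cite[Theorem 4.3]{SY}, whose backward equation has the zero solution here. It says that a stabilizing feedback $\Theta_i$ is optimal if and only if $\Theta_i=-B_i^\top P_i$, where
$$A_i^\top P_i+P_iA_i+Q_i-P_iB_iB_i^\top P_i=0.$$
This equation is \eqref{ARE}. Since $Q_i>0$, Lyapunov's theorem shows that $F$ is Hurwitz if and only if $P_i>0$. In that case
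\begin{equation}\label{int}
|x|_{P_i}^2=\int_0^\infty\big(|e^{Ft}x|_{Q_i}^2+|K_ie^{Ft}x|^2\big)dt,
\end{equation}
so the feedbacks determine $P_i$.
\end{proof}

From now on $B$ is fixed. Let $\cD$ be the open set of {\it data} $(A,Q_1,\dots,Q_N)$ with $(A,B)$ controllable and all $Q_i>0$. Put $\bar Q=\sum_iQ_i$. Let $P_*>0$ be the value matrix of the cooperative problem with running cost $|X|^2_{\bar Q}+|u|^2$, so that
\begin{equation}\label{coop}
A^\top P_*+P_*A+\bar Q-P_*BB^\top P_*=0 .
\end{equation}
The matrix $P_*$ and the number $\tau_*=\tr(B^\top P_*B)$ depend continuously on the data.

\begin{proposition}\label{trace}
For every positive solution of \eqref{ARE}, with $\bar P=\sum_iP_i$,
\begin{equation}\label{tr}
\tau:=\sum_i\tr(B_i^\top P_iB_i)\le\tau_*,\qquad \bar P^{-1}\ge P_*^{-1}-\tau_*\bar Q^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Summing \eqref{int} over $i$ shows that $\bar P$ is the cooperative cost of the feedback $-K$. Hence $\bar P\ge P_*$. Now sum \eqref{ARE} over $i$, multiply by $\bar P^{-1}$ and take the trace. Since $\tr F=\tr A-\tau$ and $\bar P^{-1}\le P_i^{-1}$,
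$$2\tau-2\tr A-\tr(\bar P^{-1}\bar Q)=\sum_i\tr(K_i\bar P^{-1}K_i^\top)\le\sum_i\tr(K_iP_i^{-1}K_i^\top)=\tau .$$
In the same way \eqref{coop} gives $\tau_*=2\tr A+\tr(P_*^{-1}\bar Q)$. Therefore
$$\tau+\tr\big[\bar Q^{1/2}(P_*^{-1}-\bar P^{-1})\bar Q^{1/2}\big]\le\tau_* .$$
The matrix in brackets is positive semidefinite and $\tau\ge0$, so both claims follow.
\end{proof}

\begin{definition}
A datum in $\cD$ is {\it exceptional} if it is the limit of a sequence of data having positive solutions with $|\bar P|\to\infty$. The set of exceptional data is denoted by $\cE$.
\end{definition}

The set $\cE$ is semialgebraic and closed in $\cD$.

\begin{proposition}\label{degree}
Let $(A,Q_1,\dots,Q_N)\in\cD$. For all large $\gamma$ the data $(A-\gamma I,Q_1,\dots,Q_N)$ lie in one connected component of $\cD\setminus\cE$. Every game in this component has an equilibrium. Outside a semialgebraic null set, the games in this component have a finite, odd number of equilibria.
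\end{proposition}

\begin{proof}
Equation \eqref{ARE} expresses $Q_i$ as a polynomial in $A,P_1,\dots,P_N$. This defines a map
$$\Phi(A,P_1,\dots,P_N)=(A,Q_1,\dots,Q_N)$$
on the open set where all $P_i>0$ and the image lies in $\cD$. A limit of positive solutions, for data converging in $\cD$, is positive: a vector $v\in\ker P_i$ would give $\langle Q_iv,v\rangle=0$. Hence $\Phi$ is proper over $\cD\setminus\cE$.

Replace $A$ by $A-\gamma I$. Comparison with the control $u=0$ gives $P_*=O(1/\gamma)$. By \eqref{tr}, all positive solutions are then $O(1/\gamma)$, also for nearby data. So these data are not exceptional for large $\gamma$. Equation \eqref{ARE} now reads
$$2\gamma P_i=Q_i+A^\top P_i+P_iA+(\text{quadratic terms}).$$
For large $\gamma$ this is a fixed point equation for a contraction of the unit ball. Its unique solution there is nondegenerate, and it is positive because $2\gamma P_i=Q_i+O(1/\gamma)$. Thus $\Phi$ has a regular value with exactly one preimage. The conclusion follows from Section 2.2 and Sard's theorem.
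\end{proof}

\section{The Main Results}

\begin{theorem}\label{main}
Let $N=2$, let $n,m_1,m_2$ be arbitrary, and let $B=(B_1,B_2)$ have full rank $\min(n,m)$. Then there is a relatively closed semialgebraic set
$$\cZ\subset\R^{n\times n}\times\S^n_+\times\S^n_+$$
of codimension at least two with the following properties.
\begin{enumerate}[\rm(i)]
\item For every $(A,Q_1,Q_2)\notin\cZ$, Problem {\rm(DG)} has a closed-loop Nash equilibrium. The equilibria are bounded locally uniformly in such data.
\item Outside a further semialgebraic null set, the number of equilibria is finite and odd.
\end{enumerate}
\end{theorem}

In particular, the two-person games that have an equilibrium contain an open dense set of full measure. In the following situations nothing beyond controllability is needed.

\begin{theorem}\label{all}
Let $(A,B)$ be controllable. Problem {\rm(DG)} has a closed-loop Nash equilibrium for all positive definite $Q_1,\dots,Q_N$ in each of these cases:
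\begin{enumerate}[\rm(i)]
\item $N=2$ and $m_1=m_2=1$;
\item $N=2$, and either $\rank B=n$ or $\sR(B_1)=\sR(B_2)$;
\item $N$ is arbitrary, $\rank B=m$, and either $m=n$ or $n\le4$.
\end{enumerate}
\end{theorem}

For Theorem \ref{all} we shall prove that $\cE=\emptyset$. This suffices by Proposition \ref{degree}, since the whole ray $A-\gamma I$, $\gamma\ge0$, then lies in one component.

\begin{remark}
If $\sigma(t)$ in \eqref{state} is replaced by $\alpha X(t)$, with $\alpha\in\R$, and ``Hurwitz'' by ``$L^2$-stable'', then \cite[Theorem 4.3]{SY} leads to \eqref{ARE} with $A+\frac12\alpha^2I$ in place of $A$. Both theorems therefore hold for this multiplicative noise too.
\end{remark}

The next examples show that the form of \eqref{state}--\eqref{cost} matters.

\begin{example}
(i) Let $n=1$, $N=2$, $B_1=B_2=1$ and $A>0$. Add the term $\theta|u_j|^2$, $j\ne i$, to the running cost of Player $i$, with $\theta\ge3$. An equilibrium would give $P_1,P_2>0$ with
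$$2(A-P_1-P_2)P_i+Q_i+P_i^2+\theta P_j^2=0.$$
The sum of the two left sides is positive. So with such cross weights, existence fails on an open set of data.

(ii) Let $X=(X',X'')\in\R^2\times\R^2$ and $u=(u_1,u_2)^\top$ satisfy the $L^2$-stable system
$$dX'=-\tfrac12X'dt+(X''+u)dW,\qquad dX''=-\tfrac12X''dt .$$
Take $Q_i=\mathrm{diag}(Q_i',I)$ with $Q_1'=\left(\begin{smallmatrix}1&2\\2&5\end{smallmatrix}\right)$ and $Q_2'=\left(\begin{smallmatrix}5&2\\2&1\end{smallmatrix}\right)$. Suppose that $u=\Theta'X'+\Theta''X''$ is an equilibrium. Let $P_i'$ be the $X'$-block of the value matrix of Player $i$, and let $M$ be the matrix whose $i$th row is that of $P_i'$. The optimality conditions of \cite{SY} give
$$(I+M)\Theta'=0,\qquad (I+M)(I+\Theta'')=I.$$
Hence $I+M$ is invertible, $\Theta'=0$ and $P_i'=Q_i'$. But then all entries of $I+M$ equal $2$, a contradiction. So with control-dependent noise, a stable game with two scalar controls can have no equilibrium.
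\end{example}

We close this section with an informal account of the proof. Estimate \eqref{tr} bounds the damping of an equilibrium, but not its frequencies. Equilibria can therefore escape to infinity only through fast oscillations. In the limit, the slow motion is an equilibrium of a smaller game, in which every deviation provokes an instantaneous reply of the opponent. The replies are recorded by a singular matrix $T$. For two players the rank of $I-T$ leaves $T$ so few parameters that the smaller game is overdetermined by at least two equations. Hence $\cE$ cannot separate the data, and the parity found in Proposition \ref{degree} is the same everywhere.

\section{Unbounded Sequences of Equilibria}

Fix a sequence of data converging in $\cD$, and positive solutions with $|\bar P|\to\infty$. We pass to subsequences freely. By \eqref{tr}, $-2\tr F=2\tau-2\tr A\le\kappa$ for some constant $\kappa\ge1$. So Lemma \ref{diss} applies with $H=P_i$. It also applies with $H=G$, where
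$$F^\top G+GF+I=0,\qquad\text{that is,}\qquad |x|_G^2=\int_0^\infty|e^{Ft}x|^2dt .$$
Lemma \ref{diss}(i) and \eqref{int} give
\begin{equation}\label{norms}
|x|\le C|x|_G,\qquad |x|_G\le C|x|_{P_i},\qquad |K_ix|\le C|x|_{P_i}.
\end{equation}
Split $B_i=B_i^s+B_i^f$ along $V_s\oplus V_f$, and put $U_i=F^{-1}B_i^f$. By \eqref{tr}, $B_i$ is $P_i$-bounded. Lemma \ref{diss}(ii) and (iii) then show that
\begin{equation}\label{parts}
B_i^s\text{ and }B_i^f\text{ are $P_i$-bounded},\qquad U_i\to0\text{ in }|\cdot|_{P_i},\qquad K_iU_i\to0 .
\end{equation}
We write $B^s,B^f,U$ for the corresponding block rows.

If $\rank B=m$, then $BK=A-F$ gives $|Kx|\le C(|x|+|Fx|)$. By \eqref{int}, $|x|_{P_i}\le C(|x|_G+|Fx|_G)$. Hence
\begin{equation}\label{slow}
P_i\asymp G\quad\text{on }V_s,\qquad\text{if }\rank B=m .
\end{equation}

\begin{lemma}\label{fast}
If $N=2$ or $\rank B=m$, then $n_f>0$.
\end{lemma}

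\begin{proof}
Suppose that $n_f=0$. We claim that the $P_i$ are mutually comparable. If $\rank B=m$, this is \eqref{slow}. If $N=2$, the identity $B_1K_1=A-F-B_2K_2$ gives $|K_1x|\le C(|K_2x|+|x|+|Fx|)$. So by \eqref{int},
$$|x|_{P_1}\le C(|x|_{P_2}+|x|_G+|Fx|_G)\le C|x|_{P_2},$$
and the players can be interchanged.

Thus $B$ is $P_1$-bounded, and $\|A\|_{P_1}=\|F+BK\|_{P_1}\le C$ by \eqref{norms}. Hence $(B,AB,\dots,A^{n-1}B)$ is $P_1$-bounded. The limit pair $(A,B)$ is controllable, so $P_1$ is bounded. Then so is $\bar P$, a contradiction.
\end{proof}

\begin{definition}\label{red}
A {\it reduced equilibrium of order $d$} for a datum consists of matrices $E\in\R^{n\times d}$, $\h F\in\R^{d\times d}$, $\h B=(\h B_i)\in\R^{d\times m}$, $\h P_i\in\S^d_+$ and $T=(T_{ij})\in\R^{m\times m}$ with the following properties. The pair $(E,\h F)$ is observable and, with $\h K_i=\h B_i^\top\h P_i$,
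\begin{gather}
AE-B\h K=E\h F,\qquad E\h B=BT,\label{r1}\\
\h F^\top\h P_i+\h P_i\h F+E^\top Q_iE+\h K_i^\top\h K_i=0,\label{r2}\\
T_{ii}=I_{m_i},\qquad\det T=0,\qquad\rank(I-T)\le n-d.\label{r3}
\end{gather}
\end{definition}

\begin{proposition}\label{limit}
If $\rank B=m$, every exceptional datum has a reduced equilibrium of order $d$ with $1\le d\le n-4$.
\end{proposition}

\begin{proof}
{\it Step 1: the limit.} Let the columns of $E$ be a $G$-orthonormal basis of $V_s$. Define
$$FE=E\h F,\qquad B^s=E\h B,\qquad \h K=KE,\qquad \h P_i=E^\top P_iE,\qquad T=I+KU .$$
By \eqref{norms}--\eqref{slow} and Lemma \ref{diss}, the matrices $E,\h F,\h B,\h K$ are bounded and $\h P_i\asymp I$. The first equation of \eqref{r1} and equation \eqref{r2} hold along the sequence. Next,
\begin{equation}\label{BT}
BT=B+(A-F)U=B^s+AU,\qquad U\to0 .
\end{equation}
As $B$ is injective, $T$ is bounded. By Lemma \ref{diss}(iii),
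$$\h K_i-\h B_i^\top\h P_i=(B_i^f)^\top P_iE\to0 .$$
Passing to the limit, we obtain \eqref{r1}, \eqref{r2} and $\h K_i=\h B_i^\top\h P_i$. Moreover $T_{ii}=I$ by \eqref{parts}, and $\rank(I-T)\le n_f$ because $\sR(U)\subseteq V_f$.

{\it Step 2: observability.} Let $\cO$ be the largest $\h F$-invariant subspace of $\ker E$. By \eqref{r1}, $\h K$ vanishes on $\cO$. By Lemma \ref{split}, the $\h P_i$-orthogonal complement of $\cO$ is the stable subspace of $\h F$, for every $i$. This subspace contains $\sR(\h B_i)$, since $\h B_i^\top\h P_i$ vanishes on $\cO$. Restricting everything to it preserves the equations and makes $(E,\h F)$ observable. The order is now some $d\le n-n_f$. We have $d\ge1$ because $E\h B=BT\ne0$.

{\it Step 3: $T$ is singular.} Otherwise \eqref{r1} shows that $\sR(E)$ contains $\sR(B)$ and is $A$-invariant. Then $\sR(E)=\R^n$ by controllability. But $d<n$ by Lemma \ref{fast}.

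{\it Step 4: $n_f\ge4$.} Suppose that $n_f=2$, and let $\lambda,\bar\lambda$ be the fast eigenvalues. The map $J=(F-\mathrm{Re}\,\lambda)/\mathrm{Im}\,\lambda$ on $V_f$ satisfies $J^2=-I$. By Lemma \ref{diss}(ii), $\|J\|_H\le C$ for $H=G$ and for $H=P_i$. So each of these forms is comparable on $V_f$ with the $J$-invariant form $H+J^\top HJ$. All $J$-invariant inner products on a plane are proportional. Hence $P_i\asymp p_iG$ on $V_f$, for some sequences of numbers $p_i>0$.

Along a subsequence, number the players so that $p_1\le\dots\le p_N$. For $i<j$,
$$|K_iU_jv|\le C|U_jv|_{P_i}\le C|U_jv|_{P_j}\to0\qquad\text{for all }v\in\R^{m_j}.$$
So the limit $T$ is block triangular with identity diagonal blocks. This contradicts Step 3.
\end{proof}

For real $s$ with $|s|\ge\kappa$ we shall use Kalman's inverse return difference $S(s)=I-K(s-F)^{-1}B$. By \eqref{norms} and Lemma \ref{diss}(i),
\begin{equation}\label{S}
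|S_{ii}(s)-I|\le\frac C{|s|},\qquad \det S(s)=\frac{\det(s-A)}{\det(s-F)} .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{all}(ii) and (iii)]
We show that a sequence as above cannot exist.

If $\rank B=m$ and $n\le4$, this follows from Proposition \ref{limit}.

Let $\rank B=n$. Since $B$ is $G$-bounded and onto, $G\asymp I$. The projection $\Pi$ onto $V_f$ along $V_s$ is then bounded, and $F^{-1}\Pi\to0$. Therefore
$$\sum_i\tr(K_iU_i)=\tr(BKF^{-1}\Pi)=\tr(AF^{-1}\Pi)-n_f\to-n_f .$$
By \eqref{parts}, $n_f=0$. This contradicts Lemma \ref{fast}, both when $N=2$ and when $m=n$.

Let $N=2$ and $\sR(B_1)=\sR(B_2)$. Then the whole of $B$ is $P_1$-bounded and $P_2$-bounded, so $|S(s)-I|\le C/|s|$. Thus $\det S(s)\ge1/2$ for a fixed large $s$. But $n_f>0$ by Lemma \ref{fast}, so $\det S(s)\to0$ by \eqref{S}.
\end{proof}

\section{The Proof of Theorem \ref{main}}

Let $N=2$. If $\rank B=n$, all pairs $(A,B)$ are controllable and we have just shown that $\cE=\emptyset$. So Proposition \ref{degree} gives the theorem with $\cZ=\emptyset$.

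In the rest of this section $\rank B=m<n$. We bound the dimension of the set of data that have a reduced equilibrium. All sets below are semialgebraic, and each integer parameter takes finitely many values. We may therefore fix these parameters.

Consider a reduced equilibrium of order $d$ with $\nu:=n-d\ge4$. Write
$$T=\begin{pmatrix}I&a\\b&I\end{pmatrix},\qquad n_1=\rank a,\qquad n_2=\rank b,\qquad c=\dim\ker T\ge1 .$$
The matrix $I-T$ is block antidiagonal, so \eqref{r3} gives
\begin{equation}\label{nu}
n_1+n_2\le\nu .
\end{equation}

\begin{lemma}\label{Tcount}
We have $c\le\min(n_1,n_2,m_1,m_2)$. The matrices $T$ with given $n_1,n_2,c$ form a set of dimension at most
$$t:=(n_1+n_2)(m-c)-c^2-\sum_{i=1}^2n_i(n_i-c).$$
\end{lemma}

\begin{proof}
The left null space of $T$ depends on at most $c(m-c)$ parameters. Let the rows of $(L_1,L_2)$ be a basis of it. Then $L_2b=-L_1$ and $L_1a=-L_2$. So $L_1$ and $L_2$ both have rank $c$, which proves the first claim.

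Choose bases of $\R^{m_1}$ and $\R^{m_2}$ in which $L_i=(I_c,0)$. Then $b=\left(\begin{smallmatrix}-I_c&0\\b'&b''\end{smallmatrix}\right)$ with $\rank b''=n_2-c$. This leaves $c(m_2-c)+(n_2-c)(m-c-n_2)$ parameters for $b$. The count for $a$ is symmetric, and the three numbers add up to $t$.
\end{proof}

The matrix $E$ need not be injective. Put
$$V=\sR(E),\qquad p=\dim V,\qquad e=d-p,\qquad \cU=B^{-1}(V),\qquad \rho=\dim\cU .$$
By \eqref{r1}, $\sR(T)\subseteq\cU$. Together with Lemma \ref{Tcount} and \eqref{nu}, this gives
\begin{equation}\label{ineq}
m-\rho\le c\le m-c\le\rho,\qquad \nu\ge2c,\qquad n-p=\nu+e .
\end{equation}

\begin{lemma}\label{inner}
Fix $T$, $V$ and $e\le p$. Consider the restrictions to $V$ of the map $A$ and of the forms $Q_1,Q_2$, over all data having a reduced equilibrium with these $T,V,e$. They form a set of dimension at most $p^2+p(p+1)+\rho e$.
\end{lemma}

\begin{proof}
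{\it Step 1: coordinates.} Identify $\R^d$ with $V\oplus\R^e$, so that $E(x,z)=x$ and the two summands are $\h P_1$-orthogonal. Completing a square, we can write
$$|(x,z)|_{\h P_1}^2=|x|_{H_1}^2+|z|_{Z_1}^2,\qquad |(x,z)|_{\h P_2}^2=|x|_{H_2}^2+|z+Yx|_{Z_2}^2,$$
with $H_i,Z_i>0$ and $Y:V\to\R^e$. Write $\h K=(L,\ell)$ according to the same splitting, with block rows $(L_i,\ell_i)$. By \eqref{r1}, $\ell$ takes values in $\cU$, and
$$\h F=\begin{pmatrix}F_0&-B\ell\\F_1&\Lambda\end{pmatrix},\qquad A|_V=F_0+BL .$$
The $V$-component of $\h B_i$ is the $i$th block column $\Psi_i$ of $BT$, which is fixed. The pair $(\ell,\Lambda)$ is observable because $(E,\h F)$ is. Put
$$\Lambda_1=\Lambda,\qquad\Lambda_2=\Lambda-YB\ell,\qquad\Gamma_i=(\Psi_i\ell_i-B\ell)^\top .$$
The relations $\h K_i=\h B_i^\top\h P_i$ give $L_1=\Psi_1^\top H_1$ and $L_2=\Psi_2^\top H_2+\ell_2Y$.

Write \eqref{r2} in the coordinates $(x,z)$ for $i=1$. For $i=2$ use the coordinates $(x,z+Yx)$, in which the matrix of $\h F$ is
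$$\begin{pmatrix}F_0+B\ell Y&-B\ell\\F_1+YF_0-\Lambda_2Y&\Lambda_2\end{pmatrix}.$$
The lower right blocks give
\begin{equation}\label{zz}
\Lambda_i^\top Z_i+Z_i\Lambda_i+\ell_i^\top\ell_i=0,\qquad i=1,2 .
\end{equation}
The lower left blocks give $F_1=-Z_1^{-1}\Gamma_1H_1$ and $F_1+YF_0-\Lambda_2Y=-Z_2^{-1}\Gamma_2H_2$. Hence
\begin{equation}\label{zx}
YF_0-\Lambda_2Y=Z_1^{-1}\Gamma_1H_1-Z_2^{-1}\Gamma_2H_2 .
\end{equation}
The upper left blocks determine $Q_1|_V$ and $Q_2|_V$.

So the restrictions in question are functions of the tuple
$$(Y,\ell,\Lambda,Z_1,Z_2,H_1,H_2,F_0).$$
They do not change under a linear change of the variable $z$. This action of $GL(e)$ is free, by observability. It therefore suffices to show that the tuples satisfying \eqref{zz}--\eqref{zx}, with $(\ell,\Lambda)$ observable, form a set of dimension at most
\begin{equation}\label{goal}
e^2+\rho e+p(p+1)+p^2 .
\end{equation}

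{\it Step 2: a configuration attached to each tuple.} Let $\cY=\sR(Y)$ and $w=\dim\cY$. Let $\pi:\R^e\to\R^e/\cY$ be the quotient map, and let $j$ be the rank of $\pi\Lambda|_\cY$. Let $\cO_i$ be the largest $\Lambda_i$-invariant subspace of $\ker\ell_i$, and put $o=\dim\cO_1$.

On $\cO_1\cap\cO_2$ we have $\ell=0$, and so $\Lambda_1=\Lambda_2$. This subspace is thus $\Lambda$-invariant, and it is zero by observability. Consider the configuration
$$\mathfrak c=(\cY,\ \cO_1,\ \cO_2,\ Z_1|_{\cO_1},\ Z_2|_{\cO_2}).$$
Give $\cO_1\oplus\cO_2$ the orthogonal sum of the two inner products. The $GL(e)$-orbit of $\mathfrak c$ is determined by finitely many dimensions and by the principal angles between $\cY\cap(\cO_1\oplus\cO_2)$ and $\cO_1$. There are at most $o$ such angles. Hence the configurations whose stabilizer has dimension $s$ form a set of dimension at most $e^2-s+o$.

{\it Step 3: the count.} Fix $w,j,o,s$ and $\mathfrak c$, and choose the remaining entries in turn.
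\begin{itemize}
\item The map $Y$ takes values in $\cY$. This gives at most $wp$ parameters.

\item The map $\ell:\R^e\to\cU$ satisfies $\ell_1\cO_1=0$. The projection of $\cU$ to $\R^{m_1}$ is onto, since $\cU\supseteq\sR(T)$. This gives at most $\rho e-o$ parameters.

\item The $(e-w)\times w$ block $\pi\Lambda|_\cY$ has rank $j$. This gives at most $j(e-j)$ parameters.

\item Two possible matrices $\Lambda$ with the same block differ by a map that preserves $\cY,\cO_1,\cO_2$. By Lemma \ref{split}, this difference is skew on each $\cO_i$. So it lies in the Lie algebra of the stabilizer of $\mathfrak c$. This gives at most $s$ parameters.

\item $Z_1$ and $Z_2$ are now determined, by \eqref{zz} and Lemma \ref{split}.

\item Put $M_i=\pi Z_i^{-1}\Gamma_i$. Applying $\pi$ to \eqref{zx} gives
$$M_1H_1-M_2H_2=-\pi\Lambda Y .$$
The right side has rank $j$, so $\rank(M_1,M_2)\ge j$. Hence we can pick $j_1$ row combinations on which $M_1$ has rank $j_1$, and $j_2=j-j_1$ further ones that annihilate $M_1$ and on which $M_2$ has rank $j_2$. For a matrix $M$ of rank $k$, the map $H\mapsto MH$ on symmetric $p\times p$ matrices has rank $kp-k(k-1)/2\ge k(p-k)$. So the displayed equation imposes at least $j(p-j)$ independent affine conditions on $(H_1,H_2)$. This leaves at most $p(p+1)-j(p-j)$ parameters.

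\item Finally, \eqref{zx} prescribes $YF_0$. This leaves at most $p^2-wp$ parameters for $F_0$.
\end{itemize}
Adding these numbers to $e^2-s+o$ gives \eqref{goal} plus $j(e-p)$. Since $e\le p$, the proof is complete.
\end{proof}

\begin{proposition}\label{codim}
The set $\cE$ has codimension at least two.
\end{proposition}

\begin{proof}
By Proposition \ref{limit}, it suffices to consider the data having a reduced equilibrium with $\nu\ge4$.

{\it Case $e>p$.} The subspace $\cU$ depends on $\rho(m-\rho)$ parameters, and then $V\supseteq B\cU$ depends on $(p-\rho)(n-p)$ parameters. By \eqref{r1}, $AV\subseteq V+\sR(B)$. The latter space has dimension $p+m-\rho$, so this imposes $p(n-p-m+\rho)$ linear conditions on $A$. By \eqref{ineq}, the codimension is at least
$$\rho(n-p)-(p+\rho)(m-\rho)\ge\rho(2c+p+1)-(p+\rho)c\ge\rho(c+1)\ge2 .$$

{\it Case $e\le p$.} Put $r=m-c=\rank T$. We count as follows:
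\begin{itemize}
\item at most $t$ parameters for $T$;
\item $(\rho-r)(m-\rho)$ for $\cU\supseteq\sR(T)$;
\item $(p-\rho)(n-p)$ for $V\supseteq B\cU$;
\item at most $p^2+p(p+1)+\rho e$ for the restrictions of the data to $V$, by Lemma \ref{inner};
\item $n(n-p)+n(n+1)-p(p+1)$ for the rest of $A,Q_1,Q_2$.
\end{itemize}
The space of data has dimension $n^2+n(n+1)$, and $n-p-e=\nu$. So the codimension is at least
$$\rho\nu-(\rho-r)(m-\rho)-t\ \ge\ r\nu-t\ =\ r(\nu-n_1-n_2)+c^2+\sum_{i=1}^2n_i(n_i-c),$$
where we used $m-\rho\le\nu$. Every term on the right is nonnegative, by \eqref{nu} and Lemma \ref{Tcount}. The sum is at least two if $c\ge2$ or if some $n_i>c$. Otherwise $n_1=n_2=c=1$, and the first term is at least two because $\nu\ge4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
If $(A,B)$ is not controllable, then $y^*B=0$ and $y^*A=\lambda y^*$ for some $y\ne0$. For real $\lambda$, the pair $([y],\lambda)$ depends on $n-m$ parameters and imposes $n$ conditions on $A$. For non-real $\lambda$ both numbers double. So the uncontrollable data have codimension at least $m\ge2$.

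Let $\cZ$ be the union of $\cE$ and the uncontrollable data. It is relatively closed and semialgebraic, and it has codimension at least two by Proposition \ref{codim}. Its complement $\cD\setminus\cE$ in the convex set $\R^{n\times n}\times\S^n_+\times\S^n_+$ is therefore connected. Existence and oddness follow from Proposition \ref{degree}. Local boundedness holds by the definition of $\cE$.
\end{proof}

\section{The Case of Two Scalar Controls}

It remains to prove Theorem \ref{all}(i). Here a change of sign rules out every escape to infinity.

\begin{proof}[\bf Proof of Theorem \ref{all}(i)]
The case $\sR(B_1)=\sR(B_2)$ was settled in Section 5, so let $\rank B=2$. Suppose that there is an unbounded sequence as in Section 5. Then $\omega\to\infty$ by Lemma \ref{fast}. Let $T$ be the limit matrix from Proposition \ref{limit}. It is a singular $2\times2$ matrix with unit diagonal, so $T_{12}\ne0$.

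{\it Step 1: $S_{12}$ has the same sign at $s$ and $-s$.} Each eigenvalue $\lambda$ of $F$ satisfies
$$|s-\lambda|^2\ge(s^2+|\lambda|^2)(1-\kappa/|s|),$$
and a conjugate pair has modulus $\omega$. So for $|s|\ge2\kappa$, \eqref{S} gives $|\det S(s)|\le(1+C/|s|)\,s^2/(s^2+\omega^2)$. Hence
\begin{equation}\label{prod}
S_{12}(s)S_{21}(s)=S_{11}(s)S_{22}(s)-\det S(s)\ge\frac{\omega^2}{s^2+\omega^2}-\frac C{|s|}.
\end{equation}

We also have $BS(s)=(s-A)(s-F)^{-1}B$. For fixed $s$, Lemma \ref{diss}(ii) shows that $(s-F)^{-1}B^f\to0$ along the sequence. It also gives $(s-A)(s-F)^{-1}B^s=B^s+O(1/|s|)$. By \eqref{BT}, $B^s\to BT$. Therefore
$$\limsup|S(s)-T|\le C/|s| .$$

Fix $s_1$ so large that, eventually, both $S_{12}(s_1)$ and $S_{12}(-s_1)$ have the sign of $T_{12}$, and the right side of \eqref{prod} is positive for $s_1\le|s|\le\omega$. Fix $R\ge2$. For $\omega\le|s|\le R\omega$, that right side is eventually at least $1/(2R^2)$. So $S_{12}$ does not vanish for $s_1\le|s|\le R\omega$. Consequently $S_{12}(R\omega)$ and $S_{12}(-R\omega)$ have the same sign.

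{\it Step 2: $S_{12}$ is almost odd at high frequency.} We have $|Kx|\le C(|x|+|Fx|)\le C\omega|x|_G$, and $B$ is $G$-bounded. By Lemma \ref{diss},
$$|S(s)-I|\le\frac{C\omega}{|s|},\qquad |S(s)+S(-s)-2I|=2\big|KF(s-F)^{-1}(s+F)^{-1}B\big|\le\frac{C\omega^2}{s^2}.$$
Take $s=\pm R\omega$. The first estimate gives $|S_{21}|\le C/R$, so $|S_{12}|\ge1/(2CR)$ by Step 1. As the two values of $S_{12}$ have the same sign, the second estimate yields
$$\frac1{CR}\le|S_{12}(R\omega)+S_{12}(-R\omega)|\le\frac C{R^2}.$$
The constant $C$ does not depend on $R$, so this fails for large $R$. Hence $\cE=\emptyset$, and Proposition \ref{degree} completes the proof.
\end{proof}

\end{document}
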